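\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\br}{\mathrm{bar}}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\phi}{\varphi}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{questi}[thmi]{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\begin{document}

\title{On the ideal of De Rham classes in bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed negatively curved manifold, integration over straight simplices turns closed forms into bounded cohomology classes, known as De Rham classes. Frigerio and Milizia proved that, for the barycentric straightening, this map is multiplicative on forms of degree at least $3$.

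We remove the restriction on the degrees and, more generally, compute the product of a De Rham class with an arbitrary bounded class. We also answer two of their questions: barycentric triangles have bounded area, and the barycentric and geodesic straightenings define the same classes. From degree $3$ on, these classes do not depend on the metric either.

In fact, for every hyperbolic group the comparison map has a natural multiplicative section in degrees $\ge3$, whose image is an ideal. No natural section exists in degree $2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed Riemannian manifold $M$ of dimension $n\ge2$ and negative sectional curvature. With real coefficients, the comparison map $c\colon H^k_b(M)\to H^k(M)$ is onto for $k\ge2$. Its kernel, whose elements are called \emph{exact}, is infinite dimensional for $k=2,3$ and poorly understood for $k\ge4$. Cup products are an obvious source of classes in these higher degrees. Here we compute every cup product in which one factor comes from a differential form.

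Singular simplices of $M$ can be straightened by coning along geodesics, or by the barycenter method of Besson, Courtois and Gallot~\cite{BCG}. Let $C\Omega^k(M)$ be the space of closed $k$-forms. If a straightening has \emph{bounded volumes} in degree $k$, that is, if the volumes of its $k$-simplices are uniformly bounded, then integration over straight simplices defines a map
\[
\Psi^k\colon C\Omega^k(M)\to H^k_b(M),\qquad c(\Psi^k(\omega))=[\omega].
\]
Its values are the \emph{De Rham classes}. The geodesic straightening has bounded volumes in degrees $\ge2$~\cite{IY}. The barycentric one has bounded volumes in degrees $\ge3$ (\cite{CW}, \cite[Theorem 3]{FM}) and, by Theorem~\ref{bar:thm} below, in degree $2$ as well. We write $\Psi_\gd$ and $\Psi_\br$ for the corresponding maps. The map $\Psi^2_\gd$ is injective~\cite{BG,Bat}, so De Rham classes are plentiful.

Frigerio and Milizia~\cite[Theorem 1]{FM} proved that $\Psi_\br$ takes wedge products to cup products when both forms have degree at least $3$, and they expected this restriction to be unnecessary. We confirm their expectation, and show that only one of the factors has to be a De Rham class.

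\begin{thmi}\label{main:thm}
Let $M$ be a closed negatively curved manifold, endowed with the geodesic straightening, the barycentric one, or any other straightening with bounded volumes in degrees $\ge2$. Let $\omega\in C\Omega^p(M)$ with $p\ge2$, let $\beta\in H^q_b(M)$ with $q\ge1$, and let $\eta$ be any closed form representing $c(\beta)$. Then
\[
\Psi^p(\omega)\cup\beta=\Psi^{p+q}(\omega\wedge\eta).
\]
In particular, $\Psi^{p+q}(\omega_1\wedge\omega_2)=\Psi^p(\omega_1)\cup\Psi^q(\omega_2)$ for all closed forms $\omega_1,\omega_2$ of degrees $p,q\ge2$.
\end{thmi}

Since $H^1_b(M)=0$, this covers the whole meaningful range of degrees.

\begin{cori}\label{main:cor}
If $\alpha$ is a De Rham class and $\beta$ is any bounded class of positive degree, then $\alpha\cup\beta$ is a De Rham class, and it vanishes if and only if $c(\alpha)\cup c(\beta)=0$. In particular it vanishes if one factor is exact, or if its degree exceeds $n$.
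\end{cori}

\begin{proof}
By Theorem~\ref{main:thm} the product is $\Psi^k(\omega\wedge\eta)$ with $k\ge3$. If its image under $c$ vanishes, then $\omega\wedge\eta=d\zeta$. As $\zeta$ has degree at least $2$, integrating it over straight simplices gives a bounded primitive. The converse is clear.
\end{proof}

Two cases of the corollary were known for arbitrary $\beta$. Marasco~\cite{Mar} treated exact $2$-forms. Bucher and Frigerio~\cite{BF} treated forms of top degree, also on non-compact manifolds, which we do not consider. Their arguments, like those for free groups in~\cite{BM,Heu,AB}, produce a primitive by evaluating $\beta$ on a vertex taken from the support of the other factor. The same idea underlies Section~\ref{cup:sec}, where we use it to compute products that need not vanish.

\subsection{Straightenings in negative curvature}

The proof in~\cite{FM} requires pointwise bounds on the Jacobians of straight simplices, and these fail in degree $2$ \cite[Theorem 4]{FM}. Our proof uses only volumes. It therefore bypasses, without answering, the questions on Jacobians in~\cite[Questions 5 and 6]{FM}. The next result gives a positive answer to~\cite[Questions 7 and 8]{FM}.

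\begin{thmi}\label{bar:thm}
The barycentric straightening of a closed negatively curved manifold has bounded volumes in degree $2$, and $\Psi^k_\br=\Psi^k_\gd$ for every $k\ge2$.
\end{thmi}

The dependence on the metric is also raised in~\cite{FM}. Call a straightening \emph{quasi-geodesic} if, in the universal covering, each straightened edge stays uniformly close to the geodesic joining the endpoints of the original edge, and has uniformly bounded length in every unit ball.

\begin{thmi}\label{indep:thm}
Let $M$ be a closed negatively curved manifold. All straightenings with bounded volumes in degrees $\ge2$ define the same map $\Psi^k$ for $k\ge4$, and all the quasi-geodesic ones define the same map $\Psi^3$. In particular, for $k\ge3$ the map $\Psi^k_\gd=\Psi^k_\br$ does not depend on the negatively curved metric.
\end{thmi}

The bound $k\ge3$ is sharp. On a closed oriented surface, the bounded area class distinguishes hyperbolic metrics from the other negatively curved ones~\cite{FH}, and by Moser's theorem metrics of the two kinds can share an area form. We have not been able to settle the following point.

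\begin{questi}
Do all straightenings with bounded volumes in degrees $\ge2$, quasi-geodesic or not, define the same map $\Psi^3$?
\end{questi}

\subsection{Hyperbolic groups}

Mineyev~\cite{Min01} proved that the comparison map of a hyperbolic group is onto in degrees $\ge2$. We show that his construction yields a natural splitting of algebras.

\begin{thmi}\label{group:thm}
For every hyperbolic group $\Gamma$ there are linear sections $s_\Gamma\colon H^k(\Gamma)\to H^k_b(\Gamma)$ of $c$, for $k\ge3$, such that:
\begin{enumerate}
\item $s_\Gamma(a)\cup\beta=s_\Gamma(a\cup c(\beta))$ for every $\beta\in H_b^\bullet(\Gamma)$;
\item $\iota^*s_\Gamma=s_\Lambda\iota^*$ for every injective homomorphism $\iota\colon\Lambda\to\Gamma$ with quasiconvex image, and in particular for every automorphism;
\item $s_\Gamma([\omega])=\Psi_\gd(\omega)$ if $\Gamma$ is the fundamental group of a closed negatively curved manifold.
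\end{enumerate}
The sections extend to degree $2$ so that \textup{(1)} still holds. Hence there is an isomorphism of algebras
\[
H^{\ge2}_b(\Gamma)\cong H^{\ge2}(\Gamma)\times\ker c .
\]
No extension to degree $2$ satisfies \textup{(2)} for all $\Gamma$.
\end{thmi}

Thus the only products in $H_b^\bullet(\Gamma)$ that remain to be understood are those of two exact classes.

\section{Preliminaries}

\subsection{Bounded cohomology}

Let $\Gamma$ be a finitely generated group with a word metric $d$. Let $C_k(\Gamma)$ be the real vector space with basis $\Gamma^{k+1}$, with the $\ell^1$-norm and the usual boundary. We augment this complex by $C_{-1}(\Gamma)=\R$. \emph{Chain maps} are always equivariant and equal to the identity in degree $-1$.

A \emph{cochain} is an invariant linear functional on $C_k(\Gamma)$. Cochains compute $H^\bullet(\Gamma)$, and bounded cochains compute $H^\bullet_b(\Gamma)$. The cup product
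\[
(\beta\cup\alpha)(x_0,\dots,x_{q+p})=\beta(x_0,\dots,x_q)\,\alpha(x_q,\dots,x_{q+p})
\]
makes both into graded commutative algebras.

We write $*$ for the bilinear extension of the concatenation of tuples. For $a\in C_k(\Gamma)$ we have
\[
\partial(a*b)=\partial a*b+(-1)^{k+1}a*\partial b .
\]
In particular $\partial(x*z)=z$ if $x\in\Gamma$ and $z$ is a cycle.

\begin{lemma}\label{hom:lem}
Let $\Lambda\le\Gamma$, and let $\phi,\phi'\colon C_\bullet(\Lambda)\to C_\bullet(\Gamma)$ be chain maps. Then $\phi$ and $\phi'$ are equivariantly homotopic.

Suppose that both are bounded in degrees $\ge m$, and that $H_{-1}=0$, $H_0,\dots,H_{m-1}$ are equivariant maps with $\phi_j-\phi'_j=\partial H_j+H_{j-1}\partial$ for $j<m$. Let $\alpha$ be a bounded $k$-cocycle on $\Gamma$. Then $[\alpha\phi]=[\alpha\phi']$ in $H_b^k(\Lambda)$ in each of the following cases:
\begin{enumerate}
\item $H_{m-1}$ is bounded and $k\ge m$;
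\item $H_{m-1}\partial$ is bounded and $k>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
A homotopy defined up to degree $j-1$ extends to degree $j$ by
\[
H_j\bx=x_0*(\phi_j\bx-\phi'_j\bx-H_{j-1}\partial\bx),\qquad \bx=(x_0,\dots,x_j),
\]
because the chain in brackets is a cycle. In both cases $H_j$ is bounded for all $j\ge m$, by induction. Finally, $\alpha\phi-\alpha\phi'=\delta(\alpha H_{k-1})$.
\end{proof}

\subsection{Algebraic straightenings}

The following notion is modelled on~\cite{Min01}.

\begin{defn}
Let $m\ge2$. An \emph{$m$-straightening} of $\Gamma$ is a chain map $\phi\colon C_\bullet(\Gamma)\to C_\bullet(\Gamma)$ that is bounded in degrees $\ge m$ and such that, for each $k$, the tuples occurring in the image of $\phi_k$ have uniformly bounded diameter.
\end{defn}

Tuples of bounded diameter form finitely many orbits. Hence $\alpha\phi$ is bounded for \emph{every} cochain $\alpha$ of degree $\ge m$, and for $k>m$ we obtain a map
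\[
s_\phi\colon H^k(\Gamma)\to H^k_b(\Gamma),\qquad s_\phi[\alpha]=[\alpha\phi].
\]
By Lemma~\ref{hom:lem}, it is a section of $c$.

\begin{defn}
Let $\Lambda\le\Gamma$. A linear map $u\colon C_1(\Lambda)\to C_1(\Gamma)$ is \emph{quasi-geodesic} if there is $S$ with the following property. Each $u(x,y)$ is a combination, with coefficients of absolute value at most $S$, of pairs $(a,b)$ such that $d(a,b)\le S$ and $a$ lies within distance $S$ of every geodesic from $x$ to $y$ in the Cayley graph of $\Gamma$. A chain map is quasi-geodesic if its degree one part is.
\end{defn}

\subsection{Integration along straight simplices}

Let $M=X/\Gamma$ be a closed aspherical Riemannian manifold with universal covering $X$, and fix $o\in X$. As in~\cite{FM}, a \emph{straightening} replaces each singular simplex by a $C^1$ simplex, compatibly with faces, and is homotopic to the identity through homotopies compatible with faces. It lifts equivariantly to $X$. We suppose that it has bounded volumes in degrees $\ge m$, where $m\ge2$.

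Since $X$ is contractible, we can attach to each $\bx\in\Gamma^{k+1}$ a singular simplex with vertices $x_0o,\dots,x_ko$, equivariantly and compatibly with faces. This identifies the algebras $H^\bullet(M)$ and $H_b^\bullet(M)$ with those of $\Gamma$ (see~\cite{Fri}). Let $\sigma(\bx)$ be the straightening of this simplex. We regard forms on $M$ as invariant forms on $X$, and set
\[
I(\omega)(\bx)=\int_{\sigma(\bx)}\omega .
\]
The map $I$ induces the De Rham isomorphism, and $\Psi^k(\omega)=[I(\omega)]$ for $k\ge m$.

To go back from cochains to forms we use Whitney's classical construction. Choose a smooth partition of unity $\{\chi_g\}_{g\in\Gamma}$ on $X$, with compact supports and $\chi_g=\chi_1\circ g^{-1}$. For a $C^1$ simplex $\tau$ of dimension $k$, set
\[
W(\tau)=\sum_{g_0,\dots,g_k}\Big(\int_\tau\chi_{g_0}\,d\chi_{g_1}\wedge\dots\wedge d\chi_{g_k}\Big)(g_0,\dots,g_k).
\]
For a function $\alpha$ on $\Gamma^{k+1}$, let $W^*\alpha=\sum\alpha(g_0,\dots,g_k)\,\chi_{g_0}\,d\chi_{g_1}\wedge\dots\wedge d\chi_{g_k}$.

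\begin{lemma}\label{W:lem}
The map $\phi=W\sigma$ is an $m$-straightening, and $I(W^*\alpha)=\alpha\phi$. Every closed form $\omega$ on $M$ equals $W^*\alpha+d\zeta$, where $\alpha$ is a cocycle representing $[\omega]$ and $\zeta$ is a form on $M$. Moreover,
\[
\Psi^k(\omega)=s_\phi[\omega]\qquad\text{for }k>m .
\]
If $M$ is negatively curved and the straightening is quasi-geodesic, then so is $\phi$.
\end{lemma}

\begin{proof}
From $\sum\chi_g=1$ and $\sum d\chi_g=0$ we get $W^*\delta=dW^*$, so $W$ commutes with boundaries by Stokes' theorem. Only tuples for which the supports of the $\chi_{g_i}$ intersect occur in $W(\tau)$, and these have bounded diameter. By cocompactness, $\|W(\tau)\|\le C_k\operatorname{Vol}_k(\tau)$. Thus $\phi$ is an $m$-straightening.

The identity $I(W^*\alpha)=\alpha\phi$ holds by definition. As $\phi$ is homotopic to the identity, $W^*$ induces the inverse of the De Rham isomorphism, and this gives the decomposition of $\omega$. If $k>m$, then $I(\zeta)$ is bounded, so $\Psi^k(\omega)=[\alpha\phi]$.

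Finally, the coefficient of $(a,b)$ in $\phi_1(x,y)$ is at most a constant times the length of $\sigma(x,y)$ inside the support of $\chi_a$. The last claim follows from this and the Morse lemma.
\end{proof}

\subsection{Gromov products}

In a metric space, write $(x|y)_p=\frac12(d(x,p)+d(y,p)-d(x,y))$. Given three points $x_0,x_1,x_2$, set
\[
\rho(p)=\max_{i<j}\,(x_i|x_j)_p,\qquad T_0=(x_1|x_2)_{x_0}.
\]
The triangle inequality gives $(x_1|x_2)_p\ge T_0-d(p,x_0)$ and $(x_0|x_1)_p+(x_0|x_2)_p\ge d(p,x_0)-T_0$. Therefore
\begin{equation}\label{rho:eq}
\rho(p)\ge\tfrac12\,|d(p,x_0)-T_0| ,
\end{equation}
and the analogous inequality holds at $x_1$ and at $x_2$.

\section{Geometric straightenings}

In this section we prove Theorem~\ref{bar:thm}. We rescale the metric so that the curvature of $X$ lies in $[-\kappa^2,-1]$. Geodesic simplices are understood to be reparametrized so as to be $C^1$ (see~\cite{BF}), which affects neither volumes nor integrals.

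Write $r_x=d(x,\cdot)$. Let $\vartheta$ be the angle at $p$ between $x$ and $y$, and let $t=(x|y)_p$. Comparison with the hyperbolic plane and the law of cosines give
\[
\sin^2\frac\vartheta2\le\frac{\sinh(r_x(p)-t)\,\sinh(r_y(p)-t)}{\sinh r_x(p)\,\sinh r_y(p)}\le e^{-2t},
\]
that is,
\begin{equation}\label{angle:eq}
|\nabla r_x-\nabla r_y|(p)\le2e^{-(x|y)_p}.
\end{equation}

\subsection{The barycentric straightening}

Let $b_\xi$ be a Busemann function at $\xi\in\partial_\infty X$. It is of class $C^2$, and by~\cite{HI}
\begin{equation}\label{hess:eq}
|\nabla b_\xi\wedge w|^2\le\Hess b_\xi(w,w)\le\kappa|w|^2 .
\end{equation}
The Patterson--Sullivan measures $\mu_x$, $x\in X$, form an equivariant family of finite measures of full support on $\partial_\infty X$, with
\[
\frac{d\mu_y}{d\mu_x}(\xi)=e^{-h(b_\xi(y)-b_\xi(x))},
\]
where $h>0$ is the volume entropy~\cite{Kni}. By cocompactness, their masses are bounded above and away from zero. Let $\nu_x=\mu_x/\|\mu_x\|$, and define
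\[
B_x(p)=\int\big(b_\xi(p)-b_\xi(x)\big)\,d\nu_x(\xi),\qquad G_x(p)=\log\cosh r_x(p).
\]
We call $B_x$ and $G_x$ the \emph{potentials} centered at $x$.

\begin{lemma}\label{pot:lem}
There are $A\ge1$ and $0<\varepsilon\le1$ such that every potential $f$ centered at $x$ is $C^2$ and satisfies:
\begin{enumerate}
\item $|\nabla f|\le1$ and $0<\Hess f\le A$;
\item $|\nabla f-\nabla r_x|\le Ae^{-\varepsilon r_x}$ away from $x$, and hence $|f-r_x|\le A/\varepsilon$;
\item $\Hess f(w,w)\ge|\nabla f|^2|w|^2$ whenever $w\perp\nabla f$;
\item $\Hess f\ge1/A$ wherever $|\nabla f|\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r_x$. We have $\nabla G_x=\tanh r\,\nabla r$ and $\Hess G_x=\cosh^{-2}r\,dr^2+\tanh r\,\Hess r$. On the orthogonal complement of $\nabla r$, the form $\Hess r$ lies between $\coth r$ and $\kappa\coth\kappa r$. This gives (1)--(3) for $G_x$.

For $B_x$, integrate~\eqref{hess:eq}. Full support gives positivity in (1), and Jensen's inequality gives (3). To prove (2), fix $p$ and let $U$ be the set of $\xi$ with $b_\xi(p)-b_\xi(x)\le-r(p)/2$. Then $\mu_x(U)\le e^{-hr(p)/2}\|\mu_p\|$. For $\xi\notin U$, letting $y\to\xi$ in~\eqref{angle:eq} gives $|\nabla b_\xi-\nabla r|(p)\le2e^{-r(p)/4}$. Integrating over $\xi$ proves the gradient estimate. The bound on $f-r$ follows by integration along geodesics from $x$.

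By (2), the set where $|\nabla f|\le1/2$ lies in a ball about $x$ of uniform radius. So (4) follows from positivity and cocompactness, after enlarging $A$.
\end{proof}

Given potentials $f_0,\dots,f_k$, let $[f_0,\dots,f_k]$ be the simplex sending $t\in\Delta^k$ to the minimum point of the proper, strictly convex function $\sum t_if_i$. It is $C^1$ by the implicit function theorem. The barycentric straightening of a simplex with vertices $x_0,\dots,x_k$ is $[B_{x_0},\dots,B_{x_k}]$, reparametrized by $t_i=a_i^2/\sum_j a_j^2$.

\subsection{The area of barycentric triangles}

As in~\cite{BCG,CW}, we differentiate the equation that defines the barycenter. The resulting Jacobian is unbounded, but we can integrate it along curves on which one potential is monotone.

\begin{prop}\label{area:prop}
The area of $[f_0,f_1,f_2]$ is bounded independently of the potentials $f_0,f_1,f_2$.
\end{prop}

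\begin{proof}
Let $\Sigma=[f_0,f_1,f_2]$, and let $x_i$ be the center of $f_i$. By symmetry it suffices to consider the region $t_0\ge1/3$. We parametrize it by
\[
t=(1-\theta,\ \theta\tau,\ \theta(1-\tau)),\qquad 0<\theta\le2/3,\quad 0\le\tau\le1 .
\]
At the point $\Sigma(t)$, let $v_i=\nabla f_i$, and regard $K=\sum t_i\Hess f_i$ as a positive operator. Differentiating the identity $\sum t_iv_i=0$ gives
\[
K\,\partial_\theta\Sigma=v_0-\tau v_1-(1-\tau)v_2=v_0/\theta,\qquad K\,\partial_\tau\Sigma=\theta(v_2-v_1).
\]
Put $Y=\partial_\theta\Sigma$. Then
\begin{equation}\label{mono:eq}
\partial_\theta(f_0\circ\Sigma)=\langle v_0,Y\rangle=\theta\langle KY,Y\rangle\ge0 .
\end{equation}
Where $|v_0|\le1/2$ we have $K\ge1/(3A)$, so both partial derivatives of $\Sigma$ have norm at most $6A$.

Suppose now that $|v_0|>1/2$. We split each vector as $w=w^\parallel+w^\perp$, with $w^\parallel$ parallel and $w^\perp$ orthogonal to $v_0$. By Lemma~\ref{pot:lem}(3), $\langle Kw,w\rangle\ge|w|^2/12$ for $w\perp v_0$. Since $KY$ is parallel to $v_0$,
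\[
\tfrac1{12}|Y^\perp|^2\le\langle KY^\perp,Y^\perp\rangle=-\langle KY^\parallel,Y^\perp\rangle\le A|Y^\parallel|\,|Y^\perp| .
\]
Hence $0<|Y|\le2(1+12A)\langle v_0,Y\rangle$. Subtract a multiple of $Y$ from $\partial_\tau\Sigma$ to obtain a vector $Z\perp v_0$. Then $\langle KZ,Z\rangle=\theta\langle v_2-v_1,Z\rangle$, so $|Z|\le12|(v_2-v_1)^\perp|$. Consequently
\begin{equation}\label{jac:eq}
|\partial_\theta\Sigma\wedge\partial_\tau\Sigma|\le|Y|\,|Z|\le24(1+12A)\,|(v_2-v_1)^\perp|\;\partial_\theta(f_0\circ\Sigma).
\end{equation}

Let $E=(2A+2)e^{-\varepsilon\rho(\Sigma(t))}$. We claim that $|(v_2-v_1)^\perp|\le8E$. We may assume $E<1/4$. Let $\{i,j\}$ realize the maximum defining $\rho(\Sigma(t))$. Both $x_i$ and $x_j$ are at distance at least $\rho(\Sigma(t))$ from $\Sigma(t)$, so~\eqref{angle:eq} and Lemma~\ref{pot:lem}(2) give $|v_i-v_j|\le E$. If $\{i,j\}=\{1,2\}$, the claim follows. Otherwise, say $\{i,j\}=\{0,2\}$. Then $|v_2^\perp|\le E$ and $\langle v_0,v_2\rangle\ge0$, whence
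\[
t_1\ge|t_1v_1|=|t_0v_0+t_2v_2|\ge t_0|v_0|\ge1/6 .
\]
As $t_1v_1^\perp=-t_2v_2^\perp$, we get $|v_1^\perp|\le6E$, and the claim follows again.

Combining the claim with~\eqref{jac:eq}, \eqref{rho:eq} and $|f_0-r_{x_0}|\le A/\varepsilon$, we find a uniform constant $C$ such that, on the whole region,
\[
|\partial_\theta\Sigma\wedge\partial_\tau\Sigma|\le C+C\,e^{-\varepsilon|f_0\circ\Sigma-T_0|/2}\,\partial_\theta(f_0\circ\Sigma).
\]
By~\eqref{mono:eq}, for each $\tau$ the integral in $\theta$ of the last term is at most $C\int_\R e^{-\varepsilon|y|/2}\,dy$.
\end{proof}

\subsection{Proof of Theorem~\ref{bar:thm}}

The first assertion is a special case of Proposition~\ref{area:prop}. For $x\in\Gamma$, abbreviate $B_{xo}$ and $G_{xo}$ to $B_x$ and $G_x$, and set
\[
J_0(x)=[G_x,B_x],\qquad J_1(x,y)=[G_x,B_x,B_y]-[G_x,G_y,B_y].
\]
These maps are equivariant, $J_1$ has bounded area by Proposition~\ref{area:prop}, and
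\[
[B_x,B_y]-[G_x,G_y]=\partial J_1(x,y)+J_0\partial(x,y).
\]
The path $[G_x,G_y]$ runs from $xo$ to $yo$ inside the geodesic segment joining them, because projecting onto that segment does not increase $G_x$ or $G_y$. So the left-hand side gives the same integrals of $1$-forms as $\sigma^\br(x,y)-\sigma^\gd(x,y)$.

A closed $2$-form $\omega$ on $M$ is exact on $X$. By Stokes' theorem, $I_\br(\omega)-I_\gd(\omega)$ is therefore the coboundary of the bounded cochain $(x,y)\mapsto\int_{J_1(x,y)}\omega$. This proves that $\Psi^2_\br=\Psi^2_\gd$.

For higher degrees, apply Lemma~\ref{hom:lem}(1) to the $2$-straightenings $W\sigma^\br$ and $W\sigma^\gd$, with $H_0=WJ_0$ and $H_1=WJ_1$. Every class of degree $\ge3$ has a bounded representative, so the two associated sections agree. Lemma~\ref{W:lem} completes the proof. \qed

\section{Cup product with De Rham classes}\label{cup:sec}

We prove Theorem~\ref{main:thm} in the following more general form.

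\begin{thm}\label{general:thm}
Let $M$ be a closed aspherical Riemannian manifold with a straightening that has bounded volumes in degrees $\ge m$, where $m\ge2$. Then the formula $\Psi^p(\omega)\cup\beta=\Psi^{p+q}(\omega\wedge\eta)$ of Theorem~\ref{main:thm} holds for all $p\ge m$ and $q\ge1$.
\end{thm}

This strengthens~\cite[Theorem 4.1]{FM}, which assumes bounded Jacobians and a compatibility with the cross product. It also applies to locally symmetric spaces in the range of degrees of~\cite{LW}.

\subsection{Straightening a single face}

The main observation is that, on bounded cocycles, it is enough to straighten one face of each simplex. Let $\phi$ be an $m$-straightening of a group $\Gamma$. The map $z=\partial\phi_m=\phi_{m-1}\partial$ is bounded, takes values in cycles, and satisfies $z\partial=0$. Define $\phi^R_k=\phi_k$ for $k<m$, and
\[
\phi^R_k(\bx)=(x_0,\dots,x_{k-m})*z(x_{k-m},\dots,x_k)\qquad\text{for }k\ge m .
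\]
When $m=2$, define also $\phi^L_k=\phi_k$ for $k<2$, and
\[
\phi^L_k(\bx)=z(x_0,x_1,x_2)*(x_2,\dots,x_k)\qquad\text{for }k\ge2 .
\]

\begin{lemma}\label{face:lem}
The map $\phi^R$ is a chain map, and $[\alpha\phi^R]=[\alpha\phi]$ in bounded cohomology for every bounded cocycle $\alpha$ of degree $\ge m$. When $m=2$, the same holds for $\phi^L$.
\end{lemma}

\begin{proof}
Let $j=k-m\ge0$. Since $z$ takes values in cycles,
\[
\partial\phi^R_k(\bx)=\partial(x_0,\dots,x_j)*z(x_j,\dots,x_k).
\]
For $j=0$ this is $z(\bx)=\phi_{m-1}\partial\bx$, as required. For $j>0$, the faces of $\bx$ omitting $x_i$ with $i<j$ contribute the corresponding terms of this expression to $\phi^R\partial\bx$. The other faces contribute
\[
(x_0,\dots,x_{j-1})*\sum_{i\ge j}(-1)^iz(x_{j-1},\dots,\widehat{x_i},\dots,x_k).
\]
Since $z\partial=0$, the sum equals $(-1)^jz(x_j,\dots,x_k)$, which gives the remaining term. So $\phi^R$ is a chain map.

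Similarly, for $m=2$ and $k\ge2$, the identity
\[
z(x_1,x_2,x_3)-z(x_0,x_2,x_3)+z(x_0,x_1,x_3)=z(x_0,x_1,x_2)
\]
(needed only for $k\ge3$) shows that $\phi^L\partial\bx$ and $\partial\phi^L\bx$ both equal $z(x_0,x_1,x_2)*\partial(x_2,\dots,x_k)$.

Both chain maps are bounded in degrees $\ge m$ and agree with $\phi$ in lower degrees. Now apply Lemma~\ref{hom:lem}(1) with $H_0=\dots=H_{m-1}=0$.
\end{proof}

\begin{prop}\label{module:prop}
Let $\phi$ be an $m$-straightening, $\alpha$ any cocycle of degree $p\ge m$, and $\beta$ a bounded cocycle of degree $q\ge1$. Then
\[
[\beta]\cup[\alpha\phi]=s_\phi[\beta\cup\alpha]\qquad\text{in }H^{p+q}_b(\Gamma).
\]
\end{prop}

\begin{proof}
We first reduce to the case where $\alpha$ is bounded. Write $\alpha=\alpha\phi+\delta\gamma$, and let $D$ bound the diameters of the tuples in the image of $\phi_p$. Let $\gamma'$ equal $\gamma$ on tuples of diameter at most $D$ and vanish on the others. Then $\alpha'=\alpha\phi+\delta\gamma'$ is bounded, is cohomologous to $\alpha$, and satisfies $\alpha'\phi=\alpha\phi$. Replacing $\alpha$ with $\alpha'$ changes neither side of the formula.

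Since $p\ge m$, every tuple occurring in $\phi^R(x_0,\dots,x_{p+q})$ begins with $x_0,\dots,x_q$. More precisely,
\[
\phi^R(x_0,\dots,x_{p+q})=(x_0,\dots,x_{q-1})*\phi^R(x_q,\dots,x_{p+q}),
\]
and every tuple in the last factor begins with $x_q$. Hence
\[
(\beta\cup\alpha)\phi^R=\beta\cup(\alpha\phi^R)
\]
as cochains. Apply Lemma~\ref{face:lem} to $\alpha$ and to $\beta\cup\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{general:thm}}

Let $\phi=W\sigma$, and write $\omega=W^*\alpha+d\zeta$ as in Lemma~\ref{W:lem}. Then $\Psi^p(\omega)=[\alpha\phi]+\Psi^p(d\zeta)$.

We first show that $\beta\cup\Psi^p(d\zeta)=0$, following Marasco~\cite{Mar}. Denote by $\beta$ also a bounded cocycle in the given class. For $\by\in\Gamma^q$, define
\[
F_\by=\sum_{g\in\Gamma}\beta(\by,g)\,\chi_g,\qquad\lambda(\by)=d(F_\by\,\zeta).
\]
The functions $F_\by$ and their gradients are uniformly bounded. So the $\lambda(\by)$ are uniformly bounded closed $p$-forms on $X$, depending equivariantly on $\by$. The cocycle identity for $\beta$ gives $\delta F=(-1)^q\beta$, where $\delta$ acts on the variable $\by$. Hence $\delta\lambda=(-1)^q\beta\,d\zeta$. The cochain
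\[
\gamma(x_0,\dots,x_{p+q-1})=\int_{\sigma(x_{q-1},\dots,x_{p+q-1})}\lambda(x_0,\dots,x_{q-1})
\]
is bounded and invariant. Compute $\delta\gamma$ by the Leibniz rule. One of the two terms is the integral of a closed form over the boundary of a straight simplex, and vanishes. The other gives $\delta\gamma=(-1)^q\beta\cup I(d\zeta)$, as desired.

By Proposition~\ref{module:prop}, the multiplicativity of the De Rham isomorphism and Lemma~\ref{W:lem},
\[
\beta\cup\Psi^p(\omega)=\beta\cup[\alpha\phi]=s_\phi\big(c(\beta)\cup[\omega]\big)=\Psi^{p+q}(\eta\wedge\omega).
\]
Graded commutativity gives the stated formula. Together with Theorem~\ref{bar:thm}, this proves Theorem~\ref{main:thm}. \qed

\section{Independence of the straightening}

\subsection{Degrees at least four}

\begin{prop}\label{four:prop}
Any two $2$-straightenings $\phi,\psi$ of a group satisfy $s_\phi=s_\psi$ in degrees $k\ge4$.
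\end{prop}

\begin{proof}
Let $z=\partial\phi_2$ and $z'=\partial\psi_2$. For $k\ge4$, both $\phi^L\psi^R$ and $\psi^R\phi^L$ send $\bx\in\Gamma^{k+1}$ to
\[
z(x_0,x_1,x_2)*(x_2,\dots,x_{k-2})*z'(x_{k-2},x_{k-1},x_k).
\]
Let $\alpha$ be a bounded representative of $a\in H^k(\Gamma)$. The bounded cocycles $\alpha\phi^L$ and $\alpha\psi^R$ also represent $a$. By Lemma~\ref{face:lem},
\[
s_\psi(a)=[\alpha\phi^L\psi^R]=[\alpha\psi^R\phi^L]=s_\phi(a).\qedhere
\]
\end{proof}

In degree $3$ the two faces overlap in an edge, and we need the geometry of the group.

\subsection{Mineyev's bicombing}

From now on $\Gamma$ is hyperbolic. We regard $1$-chains of its Cayley graph as elements of $C_1(\Gamma)$, by sending each edge to its pair of endpoints. Let $P(v,a)$ be the average of all geodesics from $v$ to $a$. Functions of vertices are extended linearly to $0$-chains.

The following statement collects results of Mineyev~\cite{Min01} and Mineyev, Monod and Shalom~\cite[Section 3, in particular Propositions 9--11 and Lemma 12]{MMS}. Our $F_x(a)$ and $Q(x,a)$ are their $\bar f(a,x)$ and $q'[x,a]$.

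\begin{thm}\label{min:thm}
There are constants $D\ge1$ and $0<\lambda<1$, and equivariant maps assigning to $x,a\in\Gamma$ a probability measure $F_x(a)$ on $\Gamma$ and a $1$-chain $Q(x,a)$ of the Cayley graph with boundary $a-x$, such that:
\begin{enumerate}
\item every $v$ in the support of $F_x(a)$ satisfies $d(v,a)\le D$ and $d(v,x)\le\max\{d(a,x)-1,0\}$, and $\|F_x(a)-F_y(a)\|\le D\lambda^{(x|y)_a}$;
\item $Q(x,a)=Q(x,F_x(a))+P(F_x(a),a)$;
\item $Q(x,a)$ has coefficients bounded by $D$, and is supported within distance $D$ of every geodesic from $x$ to $a$;
\item if $a,b$ are adjacent, the coefficient of an edge $e$ in $Q(x,a)-Q(x,b)$ has absolute value at most $D\lambda^{d(e,a)}$;
\item the map $\overline Q(x,y)=\frac12(Q(x,y)-Q(y,x))$ is such that $\overline Q\partial$ is bounded on $C_2(\Gamma)$.
\end{enumerate}
\end{thm}

It follows that $\Gamma$ has a quasi-geodesic $2$-straightening; this is the construction of~\cite{Min01}. Indeed, the Cayley graph is the $1$-skeleton of a contractible free $\Gamma$-complex with finitely many orbits of cells in each dimension. Its real cellular cycles of each positive dimension satisfy a linear isoperimetric inequality~\cite{Min00}. By (5) and induction, $\overline Q$ extends to a chain map from $C_\bullet(\Gamma)$ to cellular chains that is bounded in degrees $\ge2$. We compose it with any chain map back to $C_\bullet(\Gamma)$ extending our identification on the Cayley graph.

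We will use the exponential convergence of~\cite{MMS} in the following form. For $x\in\Gamma$, define $h^x\colon C_1(\Gamma)\to C_2(\Gamma)$ by
\[
h^x(a,b)=a*\big((a,b)+Q(x,a)-Q(x,b)\big).
\]
The chain in brackets is a cycle. Hence $\partial h^xu=u-Q(x,\partial u)$, and in particular $\partial h^xu=u$ for every $1$-cycle $u$.

\begin{lemma}\label{cone:lem}
For every $S$ there are $C$ and $0<\mu<1$ such that, if $d(a,b)\le S$, then for all $x,y\in\Gamma$
\[
\|h^x(a,b)\|\le C,\qquad\|h^x(a,b)-h^y(a,b)\|\le C\mu^{(x|y)_a}.
\]
\end{lemma}

\begin{proof}
We must bound the norms of $V_x=Q(x,a)-Q(x,b)$ and of $V_x-V_y$. By summing along a geodesic from $a$ to $b$, we may assume that $a$ and $b$ are adjacent. By Theorem~\ref{min:thm}(3), the support of $V_x$ contains boundedly many edges at each distance from $a$. By (4), the part of $V_x$ at distance at least $r$ from $a$ therefore has norm $O(\lambda^r)$. This proves the first estimate.

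Let $T=\min\{(x|y)_a,(x|y)_b\}$ and $N=\lfloor T/2D\rfloor$, and put $P_x(v)=P(F_x(v),v)$. Iterating (2) gives
\[
Q(x,a)=Q(x,F_x^Na)+\sum_{j<N}P_x(F_x^ja).
\]
Since $d(a,x)\ge N$, the measure $F_x^Na$ is supported within distance $d(a,x)-N$ of $x$. So the first term is supported at distance at least $N-D$ from $a$.

For $j\le N$, the measures $F_x^ja$ and $F_y^ja$ are supported on points $v$ with $d(v,a)\le T/2$. Such points satisfy $(x|y)_v\ge T/2$, and so
\[
\|F_xv-F_yv\|\le D\lambda^{T/2},\qquad\|P_xv-P_yv\|\le D^2\lambda^{T/2}.
\]
The operator $F_x$ has norm $1$, so $\|F_x^ja-F_y^ja\|\le jD\lambda^{T/2}$ by induction. As $P_x$ has norm at most $D$, the sums over $j<N$ for $x$ and for $y$ differ by at most $N^2D^2\lambda^{T/2}$.

The same holds with $b$ in place of $a$. Thus $V_x-V_y$ has norm at most $2N^2D^2\lambda^{T/2}$ inside the ball of radius $N-D-2$ about $a$, and norm $O(\lambda^N)$ outside it. Both bounds decay exponentially in $T$.
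\end{proof}

\subsection{Degree three}

\begin{prop}\label{three:prop}
Let $\Lambda$ be a subgroup of a hyperbolic group $\Gamma$. Let $\phi,\phi'\colon C_\bullet(\Lambda)\to C_\bullet(\Gamma)$ be quasi-geodesic chain maps, bounded in degrees $\ge2$. Then $[\alpha\phi]=[\alpha\phi']$ in $H^k_b(\Lambda)$ for every bounded cocycle $\alpha$ on $\Gamma$ of degree $k\ge3$.
\end{prop}

\begin{proof}
Set $H_0(x)=x*(\phi_0x-\phi'_0x)$ and $u=\phi_1-\phi_1'-H_0\partial$. The map $u$ takes values in cycles and is quasi-geodesic, say with constant $S$. Moreover $u\partial=\partial(\phi_2-\phi_2')$ is bounded. Define
\[
H_1(x,y)=\tfrac12(h^x+h^y)\,u(x,y).
\]
Then $H_1$ is equivariant and $\partial H_1=u$. By Lemma~\ref{hom:lem}(2), it suffices to show that $H_1\partial$ is bounded.

Fix $\bx=(x_0,x_1,x_2)$. Write $h_i=h^{x_i}$ and
\[
u_0=u(x_1,x_2),\qquad u_1=-u(x_0,x_2),\qquad u_2=u(x_0,x_1).
\]
The chain $w=u_0+u_1+u_2=u\partial\bx$ has uniformly bounded norm, and
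\[
2H_1\partial\bx=(h_0+h_1+h_2)w-\sum_ih_iu_i .
\]
The first term is uniformly bounded by Lemma~\ref{cone:lem}.

To estimate the second, consider a pair $e=(a,b)$ occurring in some $u_i$, and let $u_i(e)$ and $w(e)$ denote its coefficients. Choose $\{i,j,l\}=\{0,1,2\}$ with $\rho(a)=(x_i|x_j)_a$. The contribution of $e$ is
\[
w(e)\,h_j(e)+u_i(e)\,(h_i-h_j)(e)+u_l(e)\,(h_l-h_j)(e).
\]
The middle term has norm at most $SC\mu^{\rho(a)}$. The distance from $a$ to a geodesic between $x_i$ and $x_j$ is at least $(x_i|x_j)_a$. So the last term vanishes if $\rho(a)>S$, and it has norm at most $2SC$ otherwise. Altogether, the contribution of $e$ has norm at most $C|w(e)|+C'\mu^{\rho(a)}$, for a uniform constant $C'$.

Each $a$ belongs to boundedly many such pairs $e$. It remains to bound $\sum\mu^{\rho(a)}$, where $a$ ranges over the $S$-neighborhood of one side of the triangle, say a side starting at $x_0$. This neighborhood contains boundedly many points at each distance from $x_0$. By~\eqref{rho:eq}, the sum is at most a constant times $\sum_{r\in\mathbb Z}\mu^{|r-T_0|/2}$, which is bounded independently of $\bx$.
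\end{proof}

\subsection{Proofs of Theorems~\ref{indep:thm} and~\ref{group:thm}}

By Proposition~\ref{three:prop} with $\Lambda=\Gamma$, all quasi-geodesic $2$-straightenings $\phi$ of $\Gamma$ give the same section $s_\phi$ in degrees $\ge3$. We call it $s_\Gamma$. By Proposition~\ref{four:prop}, every $2$-straightening gives $s_\Gamma$ in degrees $\ge4$.

The geodesic straightening of any negatively curved metric on $M$ is quasi-geodesic for that metric. Lemma~\ref{W:lem} and Theorem~\ref{bar:thm} now yield Theorem~\ref{indep:thm} and part (3) of Theorem~\ref{group:thm}. Part (1) follows from Proposition~\ref{module:prop} and graded commutativity.

For (2), the group $\Lambda$ is hyperbolic and $\iota$ is a quasi-isometric embedding. Let $\phi^\Lambda$ and $\phi^\Gamma$ be quasi-geodesic $2$-straightenings of the two groups. By the Morse lemma, $\iota_*\phi^\Lambda$ and $\phi^\Gamma\iota_*$ satisfy the hypotheses of Proposition~\ref{three:prop}. Applying it to a bounded representative of $a\in H^k(\Gamma)$ gives $s_\Lambda(\iota^*a)=\iota^*s_\Gamma(a)$.

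To extend $s_\Gamma$ to degree $2$, choose cocycles $\alpha_i$ representing a basis of $H^2(\Gamma)$, and send $[\alpha_i]$ to $[\alpha_i\phi^\Gamma]$. Proposition~\ref{module:prop} shows that (1) still holds. Therefore $s_\Gamma$ is multiplicative, and its image is an ideal of $H_b^{\ge2}(\Gamma)$ complementary to the ideal $\ker c$. This gives the product decomposition.

Finally, let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least $2$. Its two-generated subgroups are free and quasiconvex. An extension satisfying (2) would thus provide a nonzero class in $H^2_b(\Gamma)$ that restricts to zero on all of them. Now, in any group, a bounded class of degree $2$ has exactly one bounded representative $\alpha$ with $\alpha(1,g^i,g^j)=0$ for all $g,i,j$~\cite{Bou}. By uniqueness, this representative of our class vanishes on every two-generated subgroup. Hence it vanishes identically, a contradiction. \qed

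\begin{thebibliography}{99}

\bibitem{AB} S. Amontova and M. Bucher, \emph{Trivial cup products in bounded cohomology of the free group via aligned chains}, arXiv:2102.06394.

\bibitem{BG} J. Barge and \'E. Ghys, \emph{Surfaces et cohomologie born\'ee}, Invent. Math. 92 (1988), 509--526.

\bibitem{Bat} L. Battista, S. Francaviglia, M. Moraschini, F. Sarti and A. Savini, \emph{Bounded cohomology classes of exact forms}, arXiv:2211.16125.

\bibitem{BCG} G. Besson, G. Courtois and S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995).

\bibitem{Bou} A. Bouarich, \emph{Suites exactes en cohomologie born\'ee r\'eelle des groupes discrets}, C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995).

\bibitem{BF} M. Bucher and R. Frigerio, \emph{Cup products with volume classes in bounded cohomology}, arXiv:2611.32555.

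\bibitem{BM} M. Bucher and N. Monod, \emph{The cup product of Brooks quasimorphisms}, Forum Math. 30 (2018), 1157--1162.

\bibitem{CW} C. Connell and S. Wang, \emph{Positivity of simplicial volume for nonpositively curved manifolds with a Ricci-type curvature condition}, Groups Geom. Dyn. 13 (2019).

\bibitem{Fri} R. Frigerio, \emph{Bounded cohomology of discrete groups}, Math. Surveys Monogr. 227, Amer. Math. Soc., 2017.

\bibitem{FH} R. Frigerio and E. Had\v{z}iosmanovi\'c, \emph{The bounded area class of negatively curved surfaces}, arXiv:2609.01830.

\bibitem{FM} R. Frigerio and F. Milizia, \emph{On the cup product of De Rham classes in bounded cohomology}, arXiv:2607.03264.

\bibitem{HI} E. Heintze and H.-C. Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. 12 (1977).

\bibitem{Heu} N. Heuer, \emph{Cup product in bounded cohomology of the free group}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020).

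\bibitem{IY} H. Inoue and K. Yano, \emph{The Gromov invariant of negatively curved manifolds}, Topology 21 (1982).

\bibitem{Kni} G. Knieper, \emph{On the asymptotic geometry of nonpositively curved manifolds}, Geom. Funct. Anal. 7 (1997).

\bibitem{LW} J.-F. Lafont and S. Wang, \emph{Barycentric straightening and bounded cohomology}, J. Eur. Math. Soc. 21 (2019).

\bibitem{Mar} D. Marasco, \emph{Cup product in bounded cohomology of negatively curved manifolds}, arXiv:2202.04419.

\bibitem{Min00} I. Mineyev, \emph{Higher dimensional isoperimetric functions in hyperbolic groups}, Math. Z. 233 (2000).

\bibitem{Min01} I. Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. 11 (2001), 807--839.

\bibitem{MMS} I. Mineyev, N. Monod and Y. Shalom, \emph{Ideal bicombings for hyperbolic groups and applications}, Topology 43 (2004). Numbering as in arXiv:math/0304278.

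\end{thebibliography}

\end{document}
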